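\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\a}{\mathbf{a}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cu}{\square}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}

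\title{Coarse-grained De Giorgi--Nash--Moser theory\\ without symmetry and on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove local boundedness and a Harnack inequality for $-\nabla\cdot\a\nabla u=0$ when the degenerate coefficient field $\a$ need not be symmetric and is controlled only through its coarse-grained matrices. Let $d\geq3$, $\sigma=1/p+1/q<2/(d-1)$ and $\gamma=2-(d-1)\sigma$, and let $\Theta_k$ be the coarse-grained ellipticity ratio at scale $3^{-k}$, measured with spatial moments of orders $p$ and $q$. We show that the growth condition $\Theta_k\lesssim 3^{\gamma k}k^{-b}$ implies the two estimates if and only if $b>2+\sigma$. Earlier coarse-grained results required both symmetry and an exponential rate strictly below $\gamma$. For symmetric fields we find the optimal size of the Harnack constant, which changes regime at $b=4+\sigma$, and we show that this bound can fail without symmetry. As an application we treat the borderline case of the theorem of Bella and Sch\"affner in Zygmund classes, with the sharp power of the logarithm.
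\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper concerns weak solutions of
\begin{equation}\label{e.pde}
-\nabla\cdot\a\nabla u=0\qquad\text{in }\cu_0\coloneqq(-\tfrac12,\tfrac12)^d,\quad d\geq3,
\end{equation}
when the only quantitative information about $\a$ is carried by the coarse-grained matrices of Armstrong and Kuusi~\cite{AK}. Armstrong, Avelin, De Filippis, Kuusi and Mingione~\cite{AADKM} showed that information of this kind yields the estimates of De Giorgi~\cite{DG} and Moser~\cite{Mo}. Armstrong, Avelin, Kuusi and Turpeinen~\cite{AAKT} then found the optimal range of exponents. Both papers assume that $\a$ is symmetric, and both need a power of the scale to spare. We remove these two restrictions and locate the threshold on the critical line.

Let $\s$ and $\kk$ be the symmetric and antisymmetric parts of $\a$. We assume throughout that $\s$ is positive definite almost everywhere and that
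\begin{equation}\label{e.qual}
\s,\ \s^{-1}\in L^1(\cu_0),\qquad \s^{-1/2}\kk\s^{-1/2}\in L^\infty(\cu_0).
\end{equation}
These conditions are qualitative. They make the Dirichlet problem well posed, and none of our estimates depends on the corresponding norms. The last one is void for symmetric fields.

Let $\cQ_k$ be the partition of $\cu_0$ into $3^{dk}$ open cubes of side $3^{-k}$. For $Q\in\cQ_k$, let $\Lambda(Q)$ and $\lambda(Q)^{-1}$ be the smallest constants such that every solution $h$ in $Q$ satisfies
\begin{equation}\label{e.cg}
\Bigl|\fint_Q\a\nabla h\Bigr|^2\leq\Lambda(Q)\fint_Q\nabla h\cdot\s\nabla h,
\qquad
\Bigl|\fint_Q\nabla h\Bigr|^2\leq\lambda(Q)^{-1}\fint_Q\nabla h\cdot\s\nabla h.
\end{equation}
These are the norms of the coarse-grained matrices $\mathbf b(Q)$ and $\s_*^{-1}(Q)$ of~\cite{AK}. Fix $p,q\in(1,\infty)$ such that
\[
\sigma\coloneqq\frac1p+\frac1q<\frac2{d-1},\qquad\text{and set}\qquad\gamma\coloneqq2-(d-1)\sigma\in(0,2).
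\]
Writing $\avg$ for the arithmetic mean, we define
\[
\Lambda_k\coloneqq\Bigl(\avg_{Q\in\cQ_k}\Lambda(Q)^p\Bigr)^{1/p},\qquad
\lambda_k^{-1}\coloneqq\Bigl(\avg_{Q\in\cQ_k}\lambda(Q)^{-q}\Bigr)^{1/q},\qquad
\Theta_k\coloneqq\frac{\Lambda_k}{\lambda_k}\geq1,
\]
and, for $b\geq0$,
\begin{equation}\label{e.Theta}
\Theta\coloneqq\sup_{k\geq0}\,3^{-\gamma k}(1+k)^b\,\Theta_k .
\end{equation}
Solutions, subsolutions and supersolutions belong to the energy space $H^1_\a$ of Section~\ref{ss.spaces}. Suprema and infima of functions are essential ones.

\begin{theorem}[Local boundedness]\label{t.bound}
Let $b>2+\sigma$ and $\Theta<\infty$. For every $r>0$ there is $C(d,p,q,b,r)<\infty$ such that every subsolution $u$ of~\eqref{e.pde} satisfies
\begin{equation}\label{e.bound}
\sup_{\frac12\cu_0}u\leq\exp\bigl(C\Theta^{1/(b-2-\sigma)}\bigr)\|u_+\|_{L^r(\cu_0)}.
\end{equation}
\end{theorem}

\begin{theorem}[Harnack inequality]\label{t.Harnack}
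Let $b>2+\sigma$ and $\Theta<\infty$. There are $r_0(d,p,q)>0$ and $C(d,p,q,b)<\infty$ such that nonnegative solutions $u$ and nonnegative supersolutions $v$ of~\eqref{e.pde} satisfy
\begin{equation}\label{e.Harnack}
\sup_{\frac12\cu_0}u\leq e^{J}\inf_{\frac12\cu_0}u,
\qquad
\|v\|_{L^{r_0}(\frac12\cu_0)}\leq e^{J}\inf_{\frac12\cu_0}v,
\end{equation}
with $J=\exp(C\Theta^{1/(b-2-\sigma)})$. If $\a$ is symmetric and $b\neq4+\sigma$, one may take
\begin{equation}\label{e.Jsym}
J=C\,\Theta^{\max\{\frac12,\frac1{b-2-\sigma}\}}.
\end{equation}
\end{theorem}

\begin{theorem}[Sharpness]\label{t.sharp}
The following hold with a constant $c(d,p,q,b)>0$.
\begin{enumerate}
\item[\textup{(i)}] If $b=2+\sigma$, there are a diagonal field with $\Theta<\infty$ and a nonnegative solution which is unbounded in $\frac12\cu_0$.
\item[\textup{(ii)}] If $b>2+\sigma$, then for every large $t$ there are a diagonal field with $\Theta\leq t$ and a nonnegative solution with $\sup_{\frac12\cu_0}u\geq\exp(ct^{1/(b-2-\sigma)})\|u\|_{L^1(\cu_0)}>0$.
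\item[\textup{(iii)}] For every $b$ and every large $t$ there are a smooth nonsymmetric field with $\Theta\leq t$ and a positive solution with $\sup_{\frac12\cu_0}u\geq\exp(ct^{3/(6-\gamma)})\inf_{\frac12\cu_0}u$.
\end{enumerate}
\end{theorem}

Thus the range $b>2+\sigma$ is exact. By (ii), the dependence on $\Theta$ in~\eqref{e.bound} is optimal for $r=1$. The bound~\eqref{e.Jsym} is optimal by (ii) and the example $\a=\operatorname{diag}(1,t,1,\dots,1)$, $u=e^{\sqrt t\,x_1}\cos x_2$ of~\cite{AADKM}. Since $3/(6-\gamma)>1/2$, part (iii) shows that the Harnack constant $\exp(C\Theta^{1/2})$ of~\cite{BG,AADKM,AAKT} does not extend to nonsymmetric coarse-grained elliptic fields.

The closest earlier result is~\cite{AAKT}. There $\a$ is symmetric, the moments are taken over triadic simplices, and their square roots are summed with discounts $3^{-sk}$ and $3^{-tk}$, where $\theta\coloneqq1-s-t-\frac{d-1}2\sigma>0$. A cube is a union of such simplices, so by subadditivity this hypothesis implies
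\begin{equation}\label{e.subcritical}
\Theta_k\leq\Theta'\,3^{(\gamma-2\theta)k}\qquad\text{for all }k\geq0,
\end{equation}
with $\Theta'$ a constant multiple of the ellipticity ratio of~\cite{AAKT}. The hypothesis of~\cite{AADKM} also implies~\eqref{e.subcritical} for some $\theta>0$, once $p$ and $q$ are large. In both cases $\Theta\leq C\Theta'$ for every $b$, so~\eqref{e.Jsym} contains their Harnack inequalities, with the same growth of the constant. It is shown in~\cite{AAKT} that finiteness of the discounted sums is not enough when $\theta=0$. Our theorems identify how much more is needed.

For nonsymmetric fields the results appear to be new even under~\eqref{e.subcritical}. In that case we obtain the constant $C(\Theta')^C$ in~\eqref{e.bound} and $J=C(\Theta')^C$ in~\eqref{e.Harnack}; see Remark~\ref{r.subcritical}. Nonsymmetric fields include equations with divergence-free drift, which are a main application of coarse-graining~\cite{ABK}. There the drift can make $\lambda(Q)$ much larger than any bound computed from $\s$ alone.

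Our method also gives a new result under pointwise assumptions. Set
\[
\mu_1\coloneqq|\a\s^{-1}\a^t|,\qquad\mu_2\coloneqq|\s^{-1}|,
\]
so that $\mu_1=|\a|$ and $\mu_2=|\a^{-1}|$ for symmetric $\a$. Improving on Trudinger~\cite{Tr}, Bella and Sch\"affner~\cite{BS} proved local boundedness and the Harnack inequality for $\mu_1\in L^{p_0}$ and $\mu_2\in L^{q_0}$ with $1/p_0+1/q_0<2/(d-1)$. The strict inequality is necessary~\cite{FSS,BS2,AAKT}.

\begin{corollary}[The borderline integrability condition]\label{c.Zygmund}
Let $p_0,q_0\in(1,\infty)$ satisfy $\frac1{p_0}+\frac1{q_0}=\frac2{d-1}$, let $\alpha_1,\alpha_2\geq0$, and suppose that
\[
\int_{\cu_0}\bigl(\mu_1\log^{\alpha_1}(e+\mu_1)\bigr)^{p_0}+\bigl(\mu_2\log^{\alpha_2}(e+\mu_2)\bigr)^{q_0}\leq I<\infty.
\]
If $\alpha_1+\alpha_2>2$, then the estimates~\eqref{e.bound} and~\eqref{e.Harnack} hold with constants depending only on $d,p_0,q_0,\alpha_1,\alpha_2,I$ and $r$. If $\alpha_1+\alpha_2=2$, this statement is false. If $\alpha_1+\alpha_2<2$, nonnegative solutions can be unbounded in $\frac12\cu_0$.
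\end{corollary}

We derive the positive results from a Dini-type criterion (Theorem~\ref{t.Dini}), whose summability condition is itself sharp (Proposition~\ref{p.Dini.sharp}). Some questions are left open. We do not determine the optimal Harnack constant for nonsymmetric fields, nor for symmetric fields at $b=4+\sigma$. In dimension two we need a larger value of $b$ (Remark~\ref{r.d2}). We also do not reprove the optimal power of $\Theta'$ in the supremum bound, or the optimal weak Harnack exponent, which~\cite{AAKT} obtains for symmetric fields with $\theta>0$.

\subsection{Overview of the proofs}

The inequalities~\eqref{e.cg} concern solutions, whereas we must apply them to nonlinear functions of solutions. For symmetric fields one can use the fact that harmonic replacement lowers the energy. This is false in general. Our substitute is Lemma~\ref{l.cg}: if $w$ is \emph{bounded}, the energy of its harmonic replacement is controlled by that of $w$ and the total variation of $\nabla\cdot\a\nabla w$. To exploit it we cut a subsolution into bounded pieces, one for each dyadic range of values, in the spirit of Maz'ya's truncation method~\cite{Ma}.

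The central estimate, Proposition~\ref{p.flux}, bounds the flux of one piece through the boundary of a well-chosen cube. The use of good surfaces comes from~\cite{BS} and, in the coarse-grained setting, from~\cite{AAKT}. In place of a trace inequality, we cover the set where the piece varies by the cubes on which a slightly wider piece oscillates. This is the telescoping argument that classically compares capacity with Hausdorff content (see~\cite{HK}). The covering turns out to concentrate near a single scale, so nothing is lost in summing over scales. The outcome is that the energy decays by a fixed factor across a layer whose width $\omega_k$ depends on the scale $k$ that we resolve.

A De Giorgi iteration along the scales $k,2k,4k,\dots$ then consumes a total width comparable to $\sum_k\omega_k$, which explains the Dini condition. The constants in our Caccioppoli inequality are not polynomial in the width, so we cannot use the lemma of Bombieri and Giusti~\cite{BG}. We replace it by a crossover lemma which shows that a nearly empty range of values of $\log u$ forces one of the two tails beyond it to be much smaller. For symmetric fields we apply it to small powers of $u$, as in~\cite{AADKM}, with a power that varies with the scale.

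\subsection{Examples}

Section~\ref{s.examples} contains three constructions. The first is an explicit unbounded solution for each slowly varying sequence $\omega_k$ that is not summable. The second uses thin conducting tubes, as do the counterexamples of~\cite{AAKT}. The new feature is that the tubes taper exponentially, so that each scale occupies only a short length; this is the source of the term $\sigma$ in the threshold $2+\sigma$. The third is an anisotropic diffusion with a constant drift.

\section{Coarse-grained ellipticity}

\subsection{Notation}

Constants $C,c,M$ depend only on $d,p,q$ and on the parameters named in the statement at hand. We write $(f)_U=\fint_Uf$, and $E_kf$ for the function equal to $(f)_Q$ on each $Q\in\cQ_k$. Put $\|x\|\coloneqq2\max_i|x_i|$, so that $\tau\cu_0=\{\|x\|<\tau\}$. For $\tau\in[\frac12,1)$ and $k\geq0$ define
\begin{gather*}
\Sigma_k(\tau)\coloneqq\{\tau\leq\|x\|\leq\tau+3^{-k}\},\qquad
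S_k(\tau)\coloneqq\{x\in\cu_0:|\|x\|-\tau|\leq3^{1-k}\},\\
\cL_k(\tau)\coloneqq\{Q\in\cQ_k:Q\cap\Sigma_k(\tau)\neq\emptyset\}.
\end{gather*}
The layer $\cL_k(\tau)$ has at most $C3^{(d-1)k}$ cubes, all contained in $S_k(\tau)$. The weak-type bound for the maximal function on the line, applied to the image of a measure $\nu$ under $\|\cdot\|$, gives for $X>0$
\begin{equation}\label{e.maximal}
\bigl|\{\tau:\nu(S_k(\tau))>3^{-k}X\text{ for some }k\}\bigr|\leq C\nu(\cu_0)/X .
\end{equation}

\subsection{Weighted Sobolev spaces}\label{ss.spaces}

For a cube $U\subseteq\cu_0$, let $H^1_\a(U)\subseteq W^{1,1}(U)$ be the completion of the smooth functions of finite norm $\|u\|_{L^1(U)}+\|\s^{1/2}\nabla u\|_{L^2(U)}$, and let $H^1_{\a,0}(U)$ be the closure of $C_c^\infty(U)$. If $u\in H^1_\a(U)$, then $\a\nabla u\in L^1(U)$ by~\eqref{e.qual}. We call $u$ a subsolution, supersolution or solution if the distribution $\nabla\cdot\a\nabla u$ is nonnegative, nonpositive or zero, respectively.

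We use the following standard consequences of smooth approximation (compare~\cite[Appendix B]{AADKM}). The chain rule holds for Lipschitz, piecewise $C^1$ functions. The product of a test function and a bounded element of $H^1_\a$ lies in $H^1_{\a,0}$. An element of $H^1_{\a,0}$ with values in a closed interval containing $0$ is a limit of test functions with values in that interval.

By~\eqref{e.qual} the form $\int\nabla v\cdot\a\nabla u$ is bounded on $H^1_\a(U)$ and coercive on $H^1_{\a,0}(U)$. Hence every $w\in H^1_\a(U)$ has a unique \emph{harmonic replacement}, that is, a solution $h$ with $h-w\in H^1_{\a,0}(U)$. Testing with positive parts shows that $\inf w\leq h\leq\sup w$, and that $w\leq h$ if $w$ is a subsolution. The same is true for $\a^t$.

Let $F$ be convex on an interval containing the range of $u$, with $F'$ bounded, Lipschitz and piecewise $C^1$. Suppose that $u$ is a subsolution and $F'\geq0$, or that $u$ is a supersolution and $F'\leq0$. Testing with $\phi|F'(u)|$ for $0\leq\phi\in C_c^\infty$ gives
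\begin{equation}\label{e.convex}
\nabla\cdot\a\nabla F(u)\geq F''(u)\,\nabla u\cdot\s\nabla u,
\end{equation}
with equality if $u$ is a solution. By approximation, $(u-y)_+$ is a subsolution whenever $u$ is.

\subsection{Coarse-grained constants}

The Cauchy--Schwarz inequality gives
\begin{equation}\label{e.averages}
\Lambda(Q)\leq(\mu_1)_Q,\qquad\lambda(Q)^{-1}\leq(\mu_2)_Q.
\end{equation}
Since restrictions of solutions are solutions, it also shows that $\Lambda(Q)$ and $\lambda(Q)^{-1}$ are at most their means over any partition of $Q$ into equal subcubes. Hence $\Lambda_k$ and $\lambda_k^{-1}$ are nondecreasing. The harmonic replacement $h$ of $x_1$ in $Q$ has $(\nabla h)_Q=e_1$ and $\fint_Q\nabla h\cdot\s\nabla h=e_1\cdot(\a\nabla h)_Q$. Inserting it in~\eqref{e.cg} gives $\lambda(Q)\leq\Lambda(Q)$, and therefore $\Theta_k\geq1$.

For $Q\in\cQ_k$ we also use the multiscale constant
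\[
\bar\Lambda(Q)^{1/2}\coloneqq\sum_{l\geq0}(l+1)3^{-l}\Bigl(\avg_{Q'\in\cQ_{k+l},\,Q'\subseteq Q}\Lambda(Q')\Bigr)^{1/2}.
\]
We define $\bar\lambda(Q)^{-1}$ from $\lambda(Q')^{-1}$ in the same way. These two constants satisfy~\eqref{e.averages} up to a universal factor.

\subsection{The Dini condition}

\begin{definition}\label{d.Dini}
Let $(\omega_k)_{k\geq0}$ be positive and nonincreasing. We say that $\a$ \emph{has modulus $\omega$} if there are a measurable set $T\subseteq(\frac12,\frac78)$ with $|T|\geq\frac14$ and nondecreasing positive sequences $A_k,B_k$ such that, for all $k\geq0$ and $\tau\in T$,
\begin{gather}
3^{-(d-1)k}\sum_{Q\in\cL_k(\tau)}\bar\Lambda(Q)^p\leq A_k^p,\qquad
3^{-(d-1)k}\sum_{Q\in\cL_k(\tau)}\bar\lambda(Q)^{-q}\leq B_k^q,\label{e.layers}\\
\avg_{Q\in\cQ_k}\bar\lambda(Q)^{-1}\leq B_k,\qquad 1\leq A_kB_k\leq3^{\gamma k}\omega_k^2.\label{e.product}
\end{gather}
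We then write $\gap{\tau_1}{\tau_2}\coloneqq|T\cap(\tau_1,\tau_2)|$.
\end{definition}

Note that~\eqref{e.product} forces $\omega_k\geq3^{-k}$.

\begin{theorem}[Dini criterion]\label{t.Dini}
Suppose that $\a$ has modulus $\omega$ and $\sum_k\omega_k<\infty$. Let $r>0$. There are $c,C$, depending only on $d,p,q,r$, such that the following holds for every integer $K\geq1$ with $\sum_{k\geq K}\omega_k\leq c$. Every subsolution satisfies $\sup_{\frac12\cu_0}u\leq3^{CK}\|u_+\|_{L^r(\cu_0)}$, and~\eqref{e.Harnack} holds with $J=3^{CK}$.
\end{theorem}

The proof occupies Sections~\ref{s.ineq}--\ref{s.Harnack}. We first show how our hypotheses produce a modulus.

\begin{lemma}\label{l.moments}
Let $\eps_k$ and $\pi_k$ be positive and nonincreasing, with $\Theta_k\leq3^{\gamma k}\eps_k$ and $\sum_k\pi_k\leq1$. Then every nonincreasing sequence $\omega_k\geq C\eps_k^{1/2}\pi_k^{-\sigma/2}$ is a modulus for $\a$.
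\end{lemma}

\begin{proof}
Define $\bar\Lambda_k^{1/2}\coloneqq\sum_l(l+1)3^{-l}\Lambda_{k+l}^{1/2}$, and $\bar\lambda_k^{-1}$ likewise. These sequences are nondecreasing. By the inequalities of Minkowski and Jensen, they bound the $p$th moment of $\bar\Lambda(Q)$ and the $q$th moment of $\bar\lambda(Q)^{-1}$ over $\cQ_k$. Monotonicity and $\gamma<2$ give
\[
1\leq\bar\Lambda_k^{1/2}\bar\lambda_k^{-1/2}\leq\sum_{l,l'\geq0}(l+1)(l'+1)3^{-l-l'}\Theta_{k+\max\{l,l'\}}^{1/2}\leq C3^{\gamma k/2}\eps_k^{1/2}.
\]
Put $A_k\coloneqq(48/\pi_k)^{1/p}\bar\Lambda_k$ and $B_k\coloneqq(48/\pi_k)^{1/q}\bar\lambda_k^{-1}$. Then~\eqref{e.product} holds. A given cube belongs to $\cL_k(\tau)$ for a set of $\tau$ of measure at most $3^{1-k}$. By Chebyshev's inequality, each bound in~\eqref{e.layers} therefore fails on a set of $\tau$ of measure at most $\pi_k/16$. Removing these sets from $(\frac12,\frac78)$ leaves $T$.
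\end{proof}

Suppose now that $\Theta<\infty$ and $\beta\coloneqq(b-2-\sigma)/2>0$. Given $R\geq1$ and $0<2\eta<\min\{\beta,\sigma\}$, set $Y(y)\coloneqq\max\{y/R,R/y\}$. We apply the lemma with $\eps_k=\Theta(1+k)^{-b}$ and $\pi_k=c(1+k)^{-1}Y(1+k)^{-2\eta/\sigma}$. It yields a modulus satisfying
\begin{equation}\label{e.omega}
\omega_k=C\Theta^{1/2}(1+k)^{-1-\beta}Y(1+k)^\eta,\qquad
k\omega_k+\sum_{l\geq k}\omega_l\leq C\Theta^{1/2}k^{-\beta}Y(k)^\eta\quad(k\geq1),
\end{equation}
where $C$ does not depend on $R$. With $R=\Theta^{1/(2\beta)}$, we may take $K\leq CR$ in Theorem~\ref{t.Dini}. \emph{Thus Theorem~\ref{t.Dini} implies Theorems~\ref{t.bound} and~\ref{t.Harnack}, apart from~\eqref{e.Jsym}.}

\begin{remark}\label{r.subcritical}
Under~\eqref{e.subcritical} with $\theta>0$, the choice $\pi_k=(k+2)^{-2}$ gives $\omega_k=C(\Theta')^{1/2}3^{-\theta k/2}$. Then $3^K\leq C(\Theta')^C$, with $C$ depending also on $\theta$.
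\end{remark}

\begin{proof}[Proof of Corollary~\ref{c.Zygmund} for $\alpha_1+\alpha_2>2$]
Take $p=2p_0$ and $q=2q_0$, so that $\gamma=1$. The function $\Phi(y)\coloneqq(y\log^{\alpha_1}(e+y))^{p_0}$ is convex. By~\eqref{e.maximal} and Jensen's inequality, outside a set of $\tau$ of measure $\frac1{16}$ we have
\[
\sum_{Q\in\cL_k(\tau)}\Phi\bigl((\mu_1)_Q\bigr)\leq C3^{(d-1)k}\qquad\text{for all }k.
\]
In particular $(\mu_1)_Q\leq C3^{(d-1)k/p_0}(1+k)^{-\alpha_1}$ for these cubes. In this range of $y$ we have $y^p\leq C\Phi(y)3^{(d-1)k}(1+k)^{-\alpha_1p}$. By~\eqref{e.averages}, the first bound in~\eqref{e.layers} holds with $A_k$ comparable to $3^{(d-1)k/p}(1+k)^{-\alpha_1}$. In the same way we may take $B_k$ comparable to $3^{(d-1)k/q}(1+k)^{-\alpha_2}$. So $\a$ has the summable modulus $C(1+k)^{-(\alpha_1+\alpha_2)/2}$, and Theorem~\ref{t.Dini} applies.
\end{proof}

\section{Coarse-grained functional and elliptic inequalities}\label{s.ineq}

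In Sections~\ref{s.ineq}--\ref{s.Harnack} we assume that $\a$ has a summable modulus $\omega$. We carry a parameter $N\geq1$, \emph{which equals $1$ unless $\a$ is symmetric}. It is needed only for~\eqref{e.Jsym}. Set
\[
\hat A_k\coloneqq A_k/N,\qquad\hat B_k\coloneqq B_k/N,\qquad\hat\omega_k\coloneqq\omega_k/N+3^{-k}.
\]
Then $\hat A_k\hat B_k\leq3^{\gamma k}\hat\omega_k^2$, and $\hat\omega_k\leq2\omega_k$.

\subsection{Coarse-graining of bounded functions}

We say that $w\in H^1_\a(\cu_0)$ is \emph{dominated} by a Radon measure $\nu$ on $\cu_0$ if
\[
|w|\leq2,\qquad-\nu\leq\nabla\cdot\a\nabla w\leq\nu,\qquad N\,\nabla w\cdot\s\nabla w\leq\nu.
\]
We write $e(Q)\coloneqq\nu(Q)/|Q|$.

\begin{lemma}\label{l.cg}
If $w$ is dominated by $\nu$ and $Q\in\cQ_k$, then
\[
|(\nabla w)_Q|\leq C\Bigl(\frac{e(Q)}{N\lambda(Q)}\Bigr)^{1/2},\qquad
|(\a\nabla w)_Q|\leq C\Bigl(\frac{\Lambda(Q)e(Q)}N\Bigr)^{1/2}+C3^{-k}e(Q).
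\]
\end{lemma}

\begin{proof}
Let $h$ be the harmonic replacement of $w$ in $Q$ and $z\coloneqq w-h$. The maximum principle gives $|z|\leq4$. For every bounded $\zeta\in H^1_{\a,0}(Q)$,
\begin{equation}\label{e.z}
\Bigl|\fint_Q\nabla\zeta\cdot\a\nabla z\Bigr|=\Bigl|\fint_Q\nabla\zeta\cdot\a\nabla w\Bigr|\leq\|\zeta\|_{L^\infty}e(Q).
\end{equation}
We claim that $\fint_Q\nabla h\cdot\s\nabla h\leq Ce(Q)/N$. If $N=1$, this follows from~\eqref{e.z} with $\zeta=z$ and the triangle inequality. If $\a$ is symmetric, it holds because $h$ minimizes the energy. Since $(\nabla z)_Q=0$, the first assertion follows from~\eqref{e.cg}.

For the second it remains to bound $(\a\nabla z)_Q$. Given a unit vector $\xi$, let $\ell$ be the harmonic replacement of $\xi\cdot x$ in $Q$ for the field $\a^t$, and let $\zeta\coloneqq\xi\cdot x-\ell$. Then $|\zeta|\leq C3^{-k}$ and $\int_Q\nabla\ell\cdot\a\nabla z=0$. Hence $\xi\cdot(\a\nabla z)_Q=\fint_Q\nabla\zeta\cdot\a\nabla z$, and~\eqref{e.z} concludes the proof.
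\end{proof}

The next lemma is a form of the multiscale Poincar\'e inequality of~\cite{AKM}.

\begin{lemma}\label{l.multiscale}
Let $w$ be dominated by $\nu$ and $Q\in\cQ_k$. If $g$ is a vector field with $|g|+3^{-k}|\nabla g|\leq1$ in $Q$, then
\begin{equation}\label{e.test}
\Bigl|\fint_Qg\cdot\a\nabla w\Bigr|\leq C\Bigl(\frac{\bar\Lambda(Q)e(Q)}N\Bigr)^{1/2}+C3^{-k}e(Q).
\end{equation}
Moreover, for every open cube $V$ which is a union of cubes of $\cQ_k$ up to a null set,
\begin{equation}\label{e.Poincare}
\fint_Q|w-(w)_Q|\leq C3^{-k}\Bigl(\frac{e(Q)}{N\bar\lambda(Q)}\Bigr)^{1/2},\qquad
\int_V|w-(w)_V|\leq C\bigl(\hat B_k\,\nu(V)\bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $g=E_kg+\sum_{l\geq1}(E_{k+l}g-E_{k+l-1}g)$. The $l$th term is bounded by $C3^{-l}$ and is constant on the cubes of $\cQ_{k+l}$. Hence, for $f\in L^1$,
\begin{equation}\label{e.expand}
\Bigl|\fint_Qg\cdot f\Bigr|\leq C\sum_{l\geq0}3^{-l}\fint_Q|E_{k+l}f|.
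\end{equation}
With $f=\a\nabla w$, Lemma~\ref{l.cg} and the Cauchy--Schwarz inequality give~\eqref{e.test}.

Let $Z(Q)$ be the sum in~\eqref{e.expand} with $f=\nabla w$. If $Q,Q'\in\cQ_k$ share a face with normal $\xi$, then $(w)_{Q'}-(w)_Q=\pm3^{-k}|Q|^{-1}\int_{Q\cup Q'}\phi\,\xi\cdot\nabla w$, where $\phi$ is a tent function of $\xi\cdot x$ of height one. Therefore
\begin{equation}\label{e.adjacent}
|(w)_Q-(w)_{Q'}|\leq C3^{-k}\bigl(Z(Q)+Z(Q')\bigr).
\end{equation}
Apply this to adjacent children of each subcube of $Q$ to bound $E_{k+l+1}w-E_{k+l}w$ in $L^1(Q)$, and sum over $l$. The result is
\[
\fint_Q|w-(w)_Q|\leq C3^{-k}\sum_{l\geq0}(l+1)3^{-l}\fint_Q|E_{k+l}\nabla w|.
\]
By Lemma~\ref{l.cg}, this last sum, and so also $Z(Q)$, is at most $C(e(Q)/(N\bar\lambda(Q)))^{1/2}$. This proves the first bound in~\eqref{e.Poincare}. Combining it with~\eqref{e.adjacent} and the discrete $\ell^1$ Poincar\'e inequality on the grid of cubes in $V$, we get
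\[
\int_V|w-(w)_V|\leq C\sum_{Q\subseteq V}|Q|\Bigl(\frac{e(Q)}{N\bar\lambda(Q)}\Bigr)^{1/2}.
\]
The second bound follows from Cauchy--Schwarz and~\eqref{e.product}.
\end{proof}

\subsection{The flux through a good surface}

Given $\tau$, let $\chi_l$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $\tau\cu_0$, supported in $(\tau+3^{-l})\cu_0$, and with $|\nabla^i\chi_l|\leq C3^{il}$ for $i=1,2$.

\begin{proposition}\label{p.flux}
Let $k\geq1$ and $\tau\in T$ with $\tau+3^{1-k}<1$. Let $w$ and $\tilde w$ be dominated by $\nu$, with $0\leq\tilde w\leq1$ and $\tilde w=1$ almost everywhere on $\{\nabla w\neq0\}$. Suppose that $X>0$ satisfies $\nu(S_l(\tau))\leq3^{-l}X$ for all $l\geq k$. Set $\iota\coloneqq1$ if $(\tilde w)_Q>\frac14$ for some $Q\in\cL_k(\tau)$, and $\iota\coloneqq0$ otherwise. Then, for every $n>k$,
\[
\Bigl|\int\nabla\chi_n\cdot\a\nabla w\Bigr|\leq C\hat\omega_k\bigl(X+\iota\,9^k\hat B_k^{-1}\bigr)+C3^n\int_{\Sigma_n(\tau)}|\a\nabla w|\,\one_{\{|\tilde w-E_n\tilde w|\geq1/2\}}.
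\]
\end{proposition}

\begin{proof}
We drop $\tau$ from the notation.

\emph{Step 1: An estimate for an arbitrary family of cubes.} Let $\cB_l\subseteq\cL_l$, for $k\leq l\leq n$, and put $f_l\coloneqq3^{-(d-1)l}\#\cB_l$. For $Q\in\cQ_l$, let $\xi_Q$ be a smooth function with values in $[0,1]$, equal to $1$ on $Q$, supported in the concentric cube $3Q$, and with $|\nabla^i\xi_Q|\leq C3^{il}$. Define
\[
P_{k-1}\coloneqq1,\qquad P_l\coloneqq P_{l-1}\prod_{Q\in\cB_l}(1-\xi_Q),\qquad\psi_l\coloneqq P_{l-1}-P_l.
\]
The cubes $3Q$ of one generation have bounded overlap, so $|\nabla^i\psi_l|\leq C3^{il}$ for $i=1,2$. Also $\psi_l\geq0$ is supported in $\bigcup_{Q\in\cB_l}3Q$, and $\sum_{l=k}^n\psi_l=1-P_n$. With $\phi\coloneqq\sum_{l=k}^n\psi_l(\chi_l-\chi_n)$ we have the identity
\begin{equation}\label{e.identity}
\nabla\chi_n=P_n\nabla\chi_n-\nabla\phi+\sum_{l=k}^n\psi_l\nabla\chi_l+\sum_{l=k}^n\sum_{m=l}^{n-1}(\chi_m-\chi_{m+1})\nabla\psi_l .
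\end{equation}
Since $|\phi|\leq1$ and $\phi$ is supported in $\Sigma_k$, we have $|\int\nabla\phi\cdot\a\nabla w|\leq3^{-k}X$.

Let $g$ be a term with indices $l\leq m$ in one of the two sums, where $m=l$ in the first sum. It satisfies $|g|+3^{-m}|\nabla g|\leq C3^l$. Up to a null set, it vanishes outside a family $\mathcal F\subseteq\cL_m$ of at most $C3^{(d-1)m}f_l$ cubes. By~\eqref{e.test}, H\"older's inequality and~\eqref{e.layers},
\begin{align*}
\Bigl|\int g\cdot\a\nabla w\Bigr|
&\leq C3^l\Bigl(3^{-dm}\sum_{Q\in\mathcal F}\frac{\bar\Lambda(Q)}N\Bigr)^{1/2}\nu(S_m)^{1/2}+C3^{l-m}\nu(S_m)\\
&\leq C3^{l-m}\bigl(\hat A_mf_l^{1-1/p}X\bigr)^{1/2}+C3^{l-2m}X.
\end{align*}
We sum over $m\geq l$, using $\hat A_m\leq3^{\gamma m}\hat\omega_l^2/\hat B_l$ and $\gamma<2$, and then over $l$. This gives
\begin{equation}\label{e.step1}
\Bigl|\int(1-P_n)\nabla\chi_n\cdot\a\nabla w\Bigr|\leq C3^{-k}X+C\sum_{l=k}^n\hat\omega_lF_l,
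\qquad F_l^2\coloneqq3^{\gamma l}\hat B_l^{-1}Xf_l^{1-1/p}.
\end{equation}

If $\iota=1$, we take $\cB_k=\cL_k$ and all other $\cB_l$ empty. Then $P_n=0$ on $\Sigma_n$, $f_k\leq C$ and $F_k\leq C(X+9^k/\hat B_k)$, which proves the proposition. From now on $\iota=0$.

\emph{Step 2: The choice of the cubes.} Set
\[
\kappa\coloneqq(d-1)\Bigl(1+\frac1q\Bigr)-2>0,\qquad
\vartheta\coloneqq\frac{1-1/p}{1+1/q}<1,\qquad\eta\coloneqq\frac{1-\vartheta}4,\qquad
y_l\coloneqq3^{\kappa l}\hat B_lX.
\]
Since $y_{l+1}\geq3^\kappa y_l$, there is $c_*(d,p,q)>0$ such that the numbers $c_l\coloneqq c_*\min\{y_l,y_l^{-1}\}^\eta$ satisfy $\sum_lc_l\leq\frac143^{-d}$. Define
\[
\cB_l\coloneqq\Bigl\{Q\in\cL_l:\fint_Q|\tilde w-(\tilde w)_Q|>c_l\Bigr\}.
\]
For almost every $x\in\Sigma_n$ with $P_n(x)\neq0$, the cube of $\cQ_l$ containing $x$ lies in $\cL_l\setminus\cB_l$ for each $k\leq l\leq n$. Hence $E_n\tilde w(x)\leq\frac14+3^d\sum_lc_l\leq\frac12$. As $\tilde w=1$ where $\nabla w\neq0$, the integral of $P_n\nabla\chi_n\cdot\a\nabla w$ is bounded by the last term in the proposition.

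\emph{Step 3: Counting.} Sum the first bound of~\eqref{e.Poincare} over $\cB_l$, and use H\"older's inequality and~\eqref{e.layers}. We get $c_lf_l\leq C3^{-l}(\hat B_lf_l^{1-1/q}X)^{1/2}$, which can be rewritten as
\begin{equation}\label{e.count}
(\#\cB_l)^{1+1/q}\leq Cc_l^{-2}y_l.
\end{equation}
On the other hand, $\gamma+\kappa=(d-1)(1-1/p)$, so that
\begin{equation}\label{e.Fl}
F_l^2=X^2y_l^{-1}(\#\cB_l)^{1-1/p}.
\end{equation}
Suppose that $\cB_l\neq\emptyset$. Then~\eqref{e.count} and $2\eta<1$ force $y_l\geq c$, and so $c_l\geq cy_l^{-\eta}$. It follows that
\[
F_l^2\leq CX^2y_l^{(1+2\eta)\vartheta-1}\leq CX^2y_l^{-2\eta}.
\]
Since $y_l$ grows geometrically, $\sum_lF_l\leq CX\sum_{l:\,y_l\geq c}y_l^{-\eta}\leq CX$. We insert this in~\eqref{e.step1} and use $\hat\omega_l\leq\hat\omega_k$ and $3^{-k}\leq\hat\omega_k$.
\end{proof}

\subsection{Dyadic levels}

We treat two cases at once.
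\begin{itemize}
\item[$(+)$] $u$ is a subsolution, $N=1$, $U\coloneqq u$ and $\Psi(y)\coloneqq\int_1^2(y-t)_+\,dt$.
\item[$(-)$] $u$ is a supersolution with $\inf u>0$, $U\coloneqq u^{1/N}$ and $\Psi(y)\coloneqq\int_1^2(t-y)_+\,dt$.
\end{itemize}
In case $(-)$, the function $U$ is also a supersolution. For $j\in\Z$ define
\[
W_j\coloneqq\Psi(2^{-j}U),\qquad\nu_j\coloneqq\nabla\cdot\a\nabla W_j,\qquad\nu_j^*\coloneqq\sum_{|i-j|\leq2}\nu_i.
\]
We apply~\eqref{e.convex} to $W_j$, viewed as a function of $u$, and find that $\nu_j$ is a Radon measure with
\begin{equation}\label{e.nu.lower}
\nu_j\geq4^{-j}\bigl(\one_{\{2^j<U<2^{j+1}\}}+(N-1)\one_{\{U<2^j\}}\bigr)\nabla U\cdot\s\nabla U.
\end{equation}
Testing with a cutoff function gives, for $\tau<\tau'\leq1$,
\begin{equation}\label{e.nu.upper}
\nu_j(\tau\cu_0)\leq C(\tau'-\tau)^{-1}2^{-j}\|\a\nabla U\|_{L^1(\cu_0)}.
\end{equation}

\begin{lemma}\label{l.pieces}
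Let $\Phi$ be $C^1$ and piecewise $C^2$, with $|\Phi|\leq2$, $|\Phi''|\leq C$, and $\Phi'$ supported in $[\frac14,4]$. Then $\Phi(2^{-j}U)$ is dominated by $C\nu_j^*$. Moreover, if $\frac12\leq\tau$ and $\tau+2\cdot3^{-k}\leq\tau'\leq1$, then
\begin{equation}\label{e.iso}
\bigl|\{U\leq2^j\}\cap\tau\cu_0\bigr|\cdot\bigl|\{U\geq2^{j+1}\}\cap\tau\cu_0\bigr|\leq C\bigl(\hat B_k\,\nu_j^*(\tau'\cu_0)\bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For large $C$, both $C\sum_{|i-j|\leq2}W_i\pm\Phi(2^{-j}U)$ are convex functions of $U$. They are constant near $-\infty$ in case $(+)$ and near $+\infty$ in case $(-)$, so they have the monotonicity required in~\eqref{e.convex}. Thus they are subsolutions, which is the bound on $\nabla\cdot\a\nabla\Phi(2^{-j}U)$. The bound on the energy follows from~\eqref{e.nu.lower}.

For~\eqref{e.iso}, take $\Phi=0$ on $(-\infty,1]$ and $\Phi=1$ on $[2,\infty)$. Apply~\eqref{e.Poincare} on the cube $V\subseteq\tau'\cu_0$ formed by the members of $\cQ_k$ which meet $\tau\cu_0$.
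\end{proof}

\subsection{Coarse-grained Caccioppoli inequality}

We use the weights $g_j=4^j$ in case $(+)$, and either $g_j=1$ or $g_j=2^{-|j|/2}$ in case $(-)$. Define
\[
G(\tau)\coloneqq\sum_{j\in\Z}g_j\nu_j(\tau\cu_0),\qquad H(k,\tau)\coloneqq\sum_{j\in\Z}g_j\iota_j(k,\tau),
\]
where $\iota_j(k,\tau)\coloneqq1$ if $|\{2^{j-2}<U<2^{j+2}\}\cap\tau\cu_0|>\frac143^{-dk}$, and $\iota_j(k,\tau)\coloneqq0$ otherwise. The point of the next estimate is that levels of small measure do not appear in the last term.

\begin{proposition}\label{p.Cacc}
For every $D\geq1$ there is $M$ such that, if $k\geq1$, $\frac12\leq\tau_1<\tau_2\leq1$ and $\gap{\tau_1}{\tau_2}\geq Mk\hat\omega_k$, then
\[
G(\tau_1)\leq3^{-Dk}G(\tau_2)+C9^k\hat B_k^{-1}H(k,\tau_2).
\]
\end{proposition}

\begin{proof}
It suffices to prove that, if $\rho\coloneqq\gap{\tau_1}{\tau_2}\geq M\hat\omega_k$ with $M\geq8$, then
\begin{equation}\label{e.onestep}
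G(\tau_1)\leq CM^{-1}G(\tau_2)+C9^k\hat B_k^{-1}H(k,\tau_2).
\end{equation}
Indeed, we then split $T\cap(\tau_1,\tau_2)$ into $k$ consecutive parts of equal measure and iterate, with $M$ so large that $CM^{-1}\leq3^{-D}$. We may assume that $G(\tau_2)<\infty$.

Fix $j$. Take $0\leq\zeta\in C_c^\infty((\frac12,2))$ with $\sum_{i\in\Z}\zeta(2^{-i}y)=1$ for $y>0$. Take also $\tilde\zeta\in C_c^\infty((\frac14,4))$ with values in $[0,1]$ and equal to $1$ on $[\frac12,2]$. Define
\[
w_i\coloneqq\int_0^{2^{-i}U}\zeta(y)\Psi'(2^{i-j}y)\,dy,\qquad\tilde w_i\coloneqq\tilde\zeta(2^{-i}U).
\]
By Lemma~\ref{l.pieces}, both functions are dominated by $C_0\nu_i^*$ for some $C_0$, and $\tilde w_i=1$ where $\nabla w_i\neq0$. Moreover $\nabla W_j=\sum_{i\in I_j}2^{i-j}\nabla w_i$, where $I_j=\{i\geq j\}$ in case $(+)$ and $I_j=\{i\leq j+1\}$ in case $(-)$. We discard the indices with $\nu_i^*(\tau_2\cu_0)=0$, for which $\nabla w_i=0$ in $\tau_2\cu_0$.

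The set $T\cap(\tau_1,\tau_2-4\cdot3^{-k})$ has measure at least $\rho/2$. Put $X_i\coloneqq C2^{|i-j|/4}\rho^{-1}\nu_i^*(\tau_2\cu_0)$ with $C$ large. By~\eqref{e.maximal}, applied to the restriction of $\nu_i^*$ to $\tau_2\cu_0$, this set has a subset of positive measure on which
\[
C_0\nu_i^*(S_l(\tau))\leq3^{-l}X_i\qquad\text{for all }i\in I_j\text{ and }l\geq k.
\]
Next, the functions $\Xi_n\coloneqq\sum_i2^{i-j}|\a\nabla w_i|\one_{\{|\tilde w_i-E_n\tilde w_i|\geq1/2\}}$ are bounded by $C2^{-j}|\a\nabla U|$ and tend to zero almost everywhere. By Fubini's theorem, $\int3^n\int_{\Sigma_n(\tau)}\Xi_n\,dx\,d\tau\leq\|\Xi_n\|_{L^1}\to0$. By Fatou's lemma, $\liminf_n3^n\int_{\Sigma_n(\tau)}\Xi_n=0$ for almost every $\tau$.

Choose $\tau$ with both properties. We have $\nu_j(\tau_1\cu_0)\leq-\int\nabla\chi_n\cdot\a\nabla W_j$. Applying Proposition~\ref{p.flux} to each $w_i$ and letting $n\to\infty$ along a subsequence, we obtain, since $\hat\omega_k\leq\rho/M\leq1$,
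\[
\nu_j(\tau_1\cu_0)\leq C\sum_{i\in I_j}2^{i-j+|i-j|/4}\Bigl(M^{-1}\nu_i^*(\tau_2\cu_0)+9^k\hat B_k^{-1}\iota_i(k,\tau_2)\Bigr).
\]
Each of our weights satisfies $\sum_{j:\,i\in I_j}g_j2^{i-j+|i-j|/4}\leq Cg_i$. Multiplying by $g_j$ and summing gives~\eqref{e.onestep}.
\end{proof}

We will repeatedly use that, since $\omega$ is nonincreasing,
\begin{equation}\label{e.condense}
\sum_{m\geq0}k_m\hat\omega_{k_m}\leq2\sum_{l>k}\hat\omega_l\qquad\text{if }k_m=2^{m+1}k.
\end{equation}

\begin{corollary}\label{c.absorb}
For every $D_0\geq1$ there are $M,C$ with the following property. Suppose that $k\geq1$, $\gap{\tau_1}{\tau_2}\geq M\sum_{l\geq k}\hat\omega_l$, $G(\tau_2)<\infty$, and $H(l,\tau_2)\leq3^{D_0l}$ for all $l\geq k$. Then $\hat B_kG(\tau_1)\leq3^{Ck}$.
\end{corollary}

\begin{proof}
Let $D=D_0+3$ and $k_m=2^{m+1}k$. By~\eqref{e.condense} there are radii $\tau_1=\varrho_0<\varrho_1<\dots\leq\tau_2$ such that Proposition~\ref{p.Cacc} applies to $(\varrho_m,\varrho_{m+1})$ at scale $k_m$. Since $k_0+\dots+k_{m-1}=k_m-k_0$, iteration gives
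\[
\hat B_kG(\tau_1)\leq3^{-D(k_n-k_0)}\hat B_kG(\tau_2)+C\sum_{m<n}3^{-D(k_m-k_0)}3^{(D_0+2)k_m}.
\]
As $n\to\infty$, the first term tends to zero and the second stays below $C3^{Dk_0}$.
\end{proof}

\section{Local boundedness}

The next statement contains the first assertion of Theorem~\ref{t.Dini}. To see this, take $\tau_1=\frac12$ and choose $\tau_2$ with $\gap{\frac12}{\tau_2}=\frac18$.

\begin{proposition}\label{p.bound}
For every $r>0$ there are $M,C$ with the following property. Suppose that $K\geq1$, $\frac12\leq\tau_1<\tau_2<1$, $\gap{\tau_1}{\tau_2}\geq M\sum_{l\geq K}\omega_l$ and $\gap{\tau_2}{1}>0$. Then every subsolution satisfies $\sup_{\tau_1\cu_0}u\leq3^{CK}\|u_+\|_{L^r(\tau_2\cu_0)}$.
\end{proposition}

\begin{proof}
We may assume that $\|u_+\|_{L^r(\tau_2\cu_0)}=1$. Let $G_t$ be the quantity $G$ of case $(+)$ for the subsolution $u-t$. For that function $4^jW_j=\int_{2^j}^{2^{j+1}}(u-t-y)_+\,dy$, and so
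\[
G_t(\tau)=\int_t^\infty\bigl(\nabla\cdot\a\nabla(u-y)_+\bigr)(\tau\cu_0)\,dy.
\]
In particular $G_t$ is nonincreasing in $t$. In Steps 1 and 2 we assume that $G_0(\tau_2)<\infty$, and we do not use that $\gap{\tau_2}1>0$.

\emph{Step 1: The initial energy.} If $\iota_j(l,\tau_2)=1$, then $2^{(j-2)r}\leq4\cdot3^{dl}$ by Chebyshev's inequality. Hence $H(l,\tau_2)\leq3^{D_0l}$ for $l\geq1$, with $D_0=D_0(d,r)$. Let $\varrho_0$ split $T\cap(\tau_1,\tau_2)$ into halves. Corollary~\ref{c.absorb} gives $B_KG_0(\varrho_0)\leq3^{C_1K}$. We also fix $t_0=t_0(d,r)>0$ such that $|\{u\leq t_0\}\cap\frac12\cu_0|\geq2^{-d-1}$.

\emph{Step 2: The iteration.} Let $D=2d+4$, let $M'$ be the corresponding constant in Proposition~\ref{p.Cacc}, and let $k_m=2^{m+1}K$. If $M$ is large, then by~\eqref{e.condense} there are decreasing radii $\varrho_m\geq\tau_1$ with $\gap{\varrho_{m+1}}{\varrho_m}=(M'+2)k_m\hat\omega_{k_m}$. Put
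\[
\Gamma_m\coloneqq3^{C_1K-D(k_m-k_0)},\qquad h_m\coloneqq C_23^{(d+1)k_m}\Gamma_m^{1/2},\qquad t_{m+1}\coloneqq t_m+h_m.
\]
We show by induction that $B_KG_{t_m}(\varrho_m)\leq\Gamma_m$. The case $m=0$ is Step 1. Assume the bound for some $m$, and let $\varrho_m'\coloneqq\varrho_m-2\cdot3^{-k_m}$.

For $l\geq K$ we have $\omega_l\leq1$, so~\eqref{e.product} gives $B_l\leq9^l/A_K\leq9^lB_K$. We apply~\eqref{e.iso} to $u-t_m$ at scale $k_m$, with $j$ such that $2^{j+1}\leq h_m<2^{j+2}$. If $C_2$ is large, this yields
\begin{equation}\label{e.small}
|\{u>t_{m+1}\}\cap\varrho_m'\cu_0|\leq Ch_m^{-1}\bigl(9^{k_m}\Gamma_m\bigr)^{1/2}\leq\tfrac143^{-dk_m}.
\end{equation}
Therefore $H(k_m,\varrho'_m)=0$ for the function $u-t_{m+1}$. Proposition~\ref{p.Cacc} now gives
\[
G_{t_{m+1}}(\varrho_{m+1})\leq3^{-Dk_m}G_{t_{m+1}}(\varrho_m')\leq3^{-Dk_m}G_{t_m}(\varrho_m),
\]
which closes the induction. Since $h_m\leq3^{CK-k_m}$, we have $\sup_mt_m\leq3^{CK}$. Letting $m\to\infty$ in~\eqref{e.small} shows that $u\leq3^{CK}$ almost everywhere in $\tau_1\cu_0$.

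\emph{Step 3: Finiteness of $G_0(\tau_2)$.} For a solution, the equality case of~\eqref{e.convex} bounds $G_0$ by the energy, so Steps 1 and 2 apply. For a general subsolution $u$, let $h\geq u$ be its harmonic replacement in $\cu_0$. Choose $\tau_2<\tau_3<\tau_4<1$ with $\gap{\tau_3}{\tau_4}>0$. Steps 1 and 2, applied to $h$ with these radii, $r=1$ and a sufficiently large $K$, show that $h$ is bounded above in $\tau_3\cu_0$. Hence so is $u$, and $\nu_j(\tau_2\cu_0)=0$ for large $j$. By~\eqref{e.nu.upper}, $G_0(\tau_2)<\infty$.
\end{proof}

\section{The Harnack inequality}\label{s.Harnack}

\subsection{The crossover lemma}

\begin{lemma}\label{l.crossover}
There are $L,M\geq1$, depending only on $d,p,q$, with the following property. Let $u$ be a supersolution with $\inf u>0$. Let $k\geq1$ and $\frac12\leq\tau_1<\tau_2$ satisfy
\[
\gap{\tau_1}{\tau_2}\geq Mk\hat\omega_k,\qquad\gap{\tau_2}{\tfrac78}\geq M\sum_{l\geq k}\hat\omega_l .
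\]
If $y\in\mathbb R$ is such that $|\{|\log u-y|<LNk\}\cap\tau_2\cu_0|\leq\frac143^{-dk}$, then
\[
\bigl|\{\log u\leq y\}\cap\tau_1\cu_0\bigr|\cdot\bigl|\{\log u\geq y+N\}\cap\tau_1\cu_0\bigr|\leq2^{-d-3}\,3^{-2dk}.
\]
\end{lemma}

\begin{proof}
Multiplying $u$ by a constant, we may assume that $y=0$. We are in case $(-)$. First take $g_j=1$. Then $G(\frac78)<\infty$ by~\eqref{e.nu.upper}, since $\nu_j=0$ for very negative $j$. Also $H(l,\frac78)\leq16\cdot3^{dl}$, since each point lies in at most four of the sets defining the $\iota_j$. Corollary~\ref{c.absorb} gives the logarithmic estimate
\[
\hat B_k\sum_j\nu_j(\tau_2\cu_0)\leq3^{C_1k}.
\]
Now take $g_j=2^{-|j|/2}$. By hypothesis $\iota_j(k,\tau_2)=0$ for $|j|\leq Lk-2$, so $H(k,\tau_2)\leq C2^{-Lk/2}$. With $\tau_1'\coloneqq\tau_1+2\cdot3^{-k}$, Proposition~\ref{p.Cacc} gives
\[
\hat B_k\nu_0^*(\tau_1'\cu_0)\leq2\hat B_kG(\tau_1')\leq2\cdot3^{(C_1-D)k}+C9^k2^{-Lk/2}.
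\]
We choose $D$ and $L$ large, which fixes $M$, and apply~\eqref{e.iso} with $j=0$.
\end{proof}

\subsection{Proof of the Harnack inequality}

\begin{proposition}\label{p.Harnack}
There are $c,C,r_0>0$, depending only on $d,p,q$, with the following property. Let $K,k_0\geq1$ be integers and $k_m\coloneqq2^mk_0$. Let $N_m\geq1$, with $N_m=1$ for all large $m$, and for all $m$ if $\a$ is not symmetric. Suppose that
\begin{equation}\label{e.conditions}
\sum_{m\geq0}k_m\Bigl(\frac{\omega_{k_m}}{N_m}+3^{-k_m}\Bigr)\leq c,\qquad
\sup_{m\geq0}\sum_{l\geq k_m}\Bigl(\frac{\omega_l}{N_m}+3^{-l}\Bigr)\leq c,\qquad
\sum_{l\geq K}\omega_l\leq c.
\end{equation}
Then~\eqref{e.Harnack} holds with $J=CJ_*$, where $J_*\coloneqq K+N_03^{2dk_0}+\sum_{m:\,N_m>1}N_mk_m$.
\end{proposition}

\begin{proof}
Let $u$ be a nonnegative supersolution. Adding a constant which is sent to zero at the end, we may assume that $\inf u>0$. We normalize $u$ so that $\{u\leq1\}$ and $\{u\geq1\}$ each occupy at least half of $\frac12\cu_0$.

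Let $\tau_*<\varrho_0$ split $T$ into three consecutive parts of equal measure, and let $L,M$ be as in Lemma~\ref{l.crossover}. If $c$ is small, there are decreasing radii $\varrho_m\geq\tau_*$ with
\[
\gap{\varrho_{m+1}}{\varrho_m}=Mk_m\bigl(\omega_{k_m}/N_m+3^{-k_m}\bigr).
\]
The lemma then applies to $(\varrho_{m+1},\varrho_m)$ with $k=k_m$ and $N=N_m$. Put $J_1\coloneqq8LN_0k_03^{dk_0}$ and $J_{m+1}\coloneqq J_m+2LN_mk_m$. We claim that, for $m\geq1$ and both signs,
\begin{equation}\label{e.tails}
\bigl|\{\pm\log u\geq J_m\}\cap\varrho_m\cu_0\bigr|\leq\tfrac143^{-dk_m}.
\end{equation}
For $m=1$, divide $\pm(0,J_1)$ into $4\cdot3^{dk_0}$ intervals of length $2LN_0k_0$. For one of them, the set where $\log u$ lies in its interior has measure at most $\frac143^{-dk_0}$. We apply the lemma with $y$ the midpoint of this interval. By our normalization, the factor corresponding to the side of the median is at least $2^{-d-1}$, and~\eqref{e.tails} follows. To pass from $m$ to $m+1$, we argue in the same way with $y=\pm(J_m+LN_mk_m)$.

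We have $J_m\leq C_1J_*+2Lk_m$. With $r_0\coloneqq1/(4L)$, the bounds~\eqref{e.tails} give
\[
\int_{\tau_*\cu_0}\bigl(e^{-C_1J_*}u^{\pm1}\bigr)^{r_0}\leq e^{k_0}+\sum_{m\geq1}e^{k_m}3^{-dk_m}\leq e^{k_0}+1.
\]
Thus $\|u^{\pm1}\|_{L^{r_0}(\tau_*\cu_0)}\leq e^{CJ_*}$. The function $1/u$ is a subsolution by~\eqref{e.convex}. Proposition~\ref{p.bound}, with radii $\frac12$ and $\tau_*$, gives $\inf_{\frac12\cu_0}u\geq e^{-CJ_*}$. This proves the weak Harnack inequality. If $u$ is a solution, the same proposition gives $\sup_{\frac12\cu_0}u\leq e^{CJ_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Dini}]
It remains to prove~\eqref{e.Harnack}. Take $k_0=2K$ and $N_m=1$ for all $m$. Then~\eqref{e.conditions} follows from~\eqref{e.condense} and the choice of $K$, and $J_*\leq3^{CK}$.
\end{proof}

\begin{proof}[Proof of~\eqref{e.Jsym}]
Here $\beta=(b-2-\sigma)/2\neq1$. We use the modulus~\eqref{e.omega} with $0<2\eta<\min\{\beta,\sigma,|1-\beta|\}$. We take $R=\Theta^{1/(2\beta)}$ if $\beta<1$, and $R=1$ if $\beta>1$. Let $k_0$ be a large constant and
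\[
N_m\coloneqq\max\bigl\{1,\ C_1\Theta^{1/2}k_m^{-\beta}Y(k_m)^{2\eta}\bigr\}.
\]
Since $\sum_mY(k_m)^{-\eta}\leq C$, the first two conditions in~\eqref{e.conditions} follow from~\eqref{e.omega} if $C_1$ and $k_0$ are large. Moreover
\[
\sum_{m:\,N_m>1}N_mk_m\leq C\Theta^{1/2}\sum_{m:\,N_m>1}k_m^{1-\beta}Y(k_m)^{2\eta}.
\]
If $\beta>1$, this is at most $C\Theta^{1/2}$, and the third condition holds for some $K\leq C\Theta^{1/2}$. If $\beta<1$, then $N_m>1$ implies $k_m\leq CR$. The sum is then at most $C\Theta^{1/2}R^{1-\beta}=CR$, and the third condition holds for some $K\leq CR$. In both cases $J_*\leq C\Theta^{\max\{1/2,1/(2\beta)\}}$.
\end{proof}

\begin{remark}[Dimension two]\label{r.d2}
In the proofs above, $d\geq3$ was used only to have $\kappa>0$ in Proposition~\ref{p.flux}. If $d=2$, take instead $c_l=c(1+l-k)^{-2}$ there. Then~\eqref{e.count} and~\eqref{e.Fl} give $F_l\leq CX/c_l$. The proposition therefore holds with $\omega_k$ replaced by $\sum_{l\geq k}(1+l)^2\omega_l$, which has the effect of replacing $\beta$ by $\beta-3$ in~\eqref{e.omega}. Consequently Theorems~\ref{t.bound} and~\ref{t.Harnack} hold for $d=2$ and $b>8+\sigma$, with $b-6$ in place of $b$ in their conclusions. We do not claim that this range is sharp.
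\end{remark}

\section{Examples}\label{s.examples}

We write $x=(x_1,x')$. Unless otherwise stated,
\begin{equation}\label{e.kappas}
\kappa_1\coloneqq\frac\gamma2+\frac{d-1}p,\qquad\kappa_2\coloneqq\frac\gamma2+\frac{d-1}q,\qquad\text{so that}\quad\kappa_1+\kappa_2=2.
\end{equation}
In particular $\kappa_1,\kappa_2<d-1$. For symmetric fields,~\eqref{e.averages} bounds $\Lambda(Q)$ and $\lambda(Q)^{-1}$ by the averages of $|\a|$ and $|\a^{-1}|$.

\subsection{Necessity of the Dini condition}

\begin{proposition}\label{p.Dini.sharp}
Let $\omega_k>0$ be nonincreasing, with $\omega_{k+1}/\omega_k\to1$ and $\sum_k\omega_k=\infty$. Then some symmetric field has modulus $C\omega$, for a constant $C$, and admits a positive solution which is unbounded in $\frac12\cu_0$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\omega$. For $3^{-j-1}<\varrho\leq3^{-j}$ put $\sA(\varrho)\coloneqq3^{\kappa_1j}\omega_j$ and $\sB(\varrho)\coloneqq3^{\kappa_2j}\omega_j$. Both functions are bounded below, and we evaluate them at $\varrho=|x'|_\infty$. Let
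\[
\varphi(x')\coloneqq\int_{|x'|_\infty}^1\sqrt{\sA\sB}\,d\varrho,\qquad
\xi\cdot\a\xi\coloneqq\sA\xi_1^2+\sB^{-1}|\xi'-\xi_1\nabla\varphi|^2.
\]
The $j$th interval contributes $\frac23\omega_j$ to the integral, so $\varphi\to\infty$ as $x'\to0$. Since $|\nabla\varphi|^2=\sA\sB$, we have $|\a|\leq C\sA$ and $|\a^{-1}|\leq C\sB$, and both are integrable.

The function $u\coloneqq1+x_1+\varphi(x')$ is positive and satisfies $\a\nabla u=\sA e_1$, which is divergence free. It is the limit in $H^1_\a$ of the Lipschitz functions $1+x_1+\min\{\varphi,n\}$, because $\sB^{-1}|\nabla\varphi|^2=\sA$ is integrable. So $u$ is an unbounded solution.

Let $T=(\frac12,\frac78)$ and $\tau\in T$. At most $C$ cubes of $\cL_k(\tau)$ meet the axis $\{x'=0\}$, and on them $(\sA)_Q\leq C3^{\kappa_1k}\omega_k$. On the other cubes only the indices $j\leq k$ occur, and the set $S_k(\tau)\cap\{|x'|_\infty\leq3^{-j}\}$ has measure at most $C3^{-k-(d-1)j}$. By Jensen's inequality,
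\[
3^{-(d-1)k}\sum_{Q\in\cL_k(\tau)}(\sA)_Q^p\leq C\sum_{j\leq k}\bigl(3^{\gamma j/2}\omega_j\bigr)^p\leq C\bigl(3^{\gamma k/2}\omega_k\bigr)^p.
\]
The same holds for $\sB$ and $q$. Thus Definition~\ref{d.Dini} is satisfied with $A_k=B_k=C\max_{j\leq k}3^{\gamma j/2}\omega_j$ and modulus $C\omega$.
\end{proof}

\subsection{Tapering tubes}

Let $\kappa_1,\kappa_2>0$ be any numbers with $\kappa_1+\kappa_2=2$. Given a small $\eps>0$ and a large $K$, set $\rho\coloneqq\eps K$. Let $\alpha\in\{0,\rho/(d+7)\}$, and let $a_0\leq1$ and $b_0$ be positive with $a_0b_0=\rho^{-2}$. A \emph{tube of generation $K$} is a set
\[
\{x\in\cu_0:|x'-z'|<R(x_1)\},\qquad R(x_1)\coloneqq3^{-K}e^{-\alpha x_1},\qquad|z'|\leq\tfrac18,
\]
on which the coefficient field is
\[
\a=\operatorname{diag}(\sA,\sB^{-1},\dots,\sB^{-1}),\qquad\sA\coloneqq a_0R^{-\kappa_1},\qquad\sB\coloneqq b_0R^{-\kappa_2}.
\]
For small $\eps$ we have $3^{-2K}\leq R\leq3^{-K/2}$. Outside the tubes we take $\a$ to be the identity.

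\begin{lemma}\label{l.tube}
There are $\eps,c>0$, depending only on $d$ and $\kappa_1$, such that for all large $K$ a tube of generation $K$ supports a continuous subsolution $v\geq0$ in $\cu_0$ with $\|v\|_{H^1_\a}\leq3^{-cK}$ and $v\geq3^{cK}$ on its axis.
\end{lemma}

\begin{proof}
Let $\mu\coloneqq(d+7)\rho$, $y\coloneqq|x'-z'|^2/R^2$ and $\zeta\coloneqq(1-y)_+$, and put $v_0\coloneqq e^{\mu x_1}\zeta^2$. The flux $\a\nabla v_0$ is Lipschitz and vanishes on the lateral boundary of the tube, so its divergence can be computed pointwise. In the tube we have $\partial_1y=2\alpha y$, $\partial_1\sA=\kappa_1\alpha\sA$ and $\sB^{-1}R^{-2}=\rho^2\sA$. Therefore
\begin{align*}
\frac{\nabla\cdot\a\nabla v_0}{\sA e^{\mu x_1}}
&=\mu^2\zeta^2-8\alpha(\mu+\alpha)y\zeta+8\alpha^2y^2+\kappa_1\alpha(\mu\zeta^2-4\alpha y\zeta)+\rho^2\bigl(8-4(d+1)\zeta\bigr)\\
&\geq\rho^2\bigl((d+7)^2\zeta^2-4(d+7)\zeta+8\bigr)\geq0,
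\end{align*}
where we used $\alpha\mu\leq\rho^2$, $\alpha\leq\rho$ and $\kappa_1\leq2$.

On the axis $v_0\geq e^{-\mu/2}$. Moreover $\|v_0\|_{L^1}\leq Ce^{\mu/2}3^{-K}$, and
\[
\int\nabla v_0\cdot\a\nabla v_0\leq C\rho^2e^\mu\sup R^{d-1-\kappa_1}\leq C\rho^2e^\mu3^{-\kappa_2K/2}.
\]
Since $\mu=(d+7)\eps K$, the function $v\coloneqq3^{cK}e^{\mu/2}v_0$ has the stated properties if $\eps$ and $c$ are small.
\end{proof}

We use two configurations. The first is a single tube with $z'=0$. The harmonic replacement $u\geq v$ of the subsolution $v$ has no more energy than $v$. By the Poincar\'e inequality in $W^{1,1}_0$, applied to $u-v$,
\begin{equation}\label{e.single}
\sup_{\frac12\cu_0}u\geq3^{cK},\qquad\|u\|_{L^1(\cu_0)}\leq C\bigl(1+\|\a^{-1}\|_{L^1}^{1/2}\bigr).
\end{equation}
The second consists of disjoint tubes of generations $K_n=10^n$, for all large $n$, with $|z_n'|=2^{-n}$. The sum of their subsolutions converges in $H^1_\a$. Its harmonic replacement is a nonnegative solution which is unbounded in $\frac12\cu_0$.

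In the applications below $\sA,\sB\geq1$ for large $K$, so that $|\a|=\sA$ and $|\a^{-1}|=\sB$ in the tubes.

\begin{proof}[Proof of Theorem~\ref{t.sharp}\textup{(i)} and \textup{(ii)}]
Take $\kappa_1,\kappa_2$ as in~\eqref{e.kappas}, $\alpha=\rho/(d+7)$ and $a_0=b_0=\rho^{-1}$. Let $\mathcal T_j$ be the part of a tube where $3^{-j-1}<R\leq3^{-j}$. It is empty unless $K/2-1\leq j\leq2K$. It lies in the product of an interval of length $C/K$ and a ball of radius $3^{-j}$, and on it $\sA\leq CK^{-1}3^{\kappa_1j}$.

The operator $E_k$ acts separately in $x_1$ and $x'$, and it is a contraction on $L^p$ in each variable. If $j>k$, it also spreads the ball over a set of diameter comparable to $3^{-k}$. Hence
\begin{align*}
\|E_k(\sA\one_{\mathcal T_j})\|_{L^p}
&\leq CK^{-1-1/p}\,3^{\gamma j/2}\min\bigl\{1,3^{(k-j)(d-1)(1-1/p)}\bigr\}\\
&\leq Cj^{-1-1/p}\,3^{\gamma k/2}\,3^{-c|j-k|},
\end{align*}
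where we used $(d-1)(1-1/p)-\gamma/2=d-1-\kappa_1>0$. The same estimate holds for $\sB$, with $q$ in place of $p$. The case $k=0$ bounds $\|\a\|_{L^1}$ and $\|\a^{-1}\|_{L^1}$ in both configurations.

In the second configuration each $j$ occurs in at most one tube. Summing over $j$, we get
\[
\Lambda_k\leq C3^{\gamma k/2}(1+k)^{-1-1/p},\qquad\lambda_k^{-1}\leq C3^{\gamma k/2}(1+k)^{-1-1/q}.
\]
Thus $\Theta<\infty$ for $b=2+\sigma$, which proves (i).

For a single tube, only indices $j$ comparable to $K$ occur. With $\beta=(b-2-\sigma)/2>0$, we obtain $\Lambda_k\leq CK^\beta3^{\gamma k/2}(1+k)^{-1-1/p-\beta}$, and similarly for $\lambda_k^{-1}$. Hence $\Theta\leq CK^{2\beta}$. Choosing $K$ to be a small multiple of $t^{1/(2\beta)}$, we deduce (ii) from~\eqref{e.single}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.Zygmund} for $\alpha_1+\alpha_2\leq2$]
Put $\delta\coloneqq(2-\alpha_1-\alpha_2)/2\geq0$. Take $\kappa_1=(d-1)/p_0$, $\kappa_2=(d-1)/q_0$ and straight tubes, $\alpha=0$, with $a_0=K^{-\alpha_1-\delta}$ and $b_0=\eps^{-2}K^{-\alpha_2-\delta}$. A tube of generation $K$ contributes at most $CK^{-\delta}$ to the integral in the corollary. If $\delta>0$, the second configuration gives an unbounded solution. If $\delta=0$, single tubes keep the integral bounded as $K\to\infty$, and~\eqref{e.single} rules out uniform constants.
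\end{proof}

\subsection{A constant drift}

\begin{proof}[Proof of Theorem~\ref{t.sharp}\textup{(iii)}]
For $V\geq1$ let
\[
\s\coloneqq\operatorname{diag}(1,V^{2/3},\dots,V^{2/3}),\qquad\kk\coloneqq Vx_2\,(e_1\otimes e_2-e_2\otimes e_1).
\]
The equation reads $\nabla\cdot\s\nabla u=V\partial_1u$. It has the solution $u=e^{Vx_1}$, for which the ratio of the supremum to the infimum over $\frac12\cu_0$ is $e^{V/2}$. By~\eqref{e.averages}, $\Lambda(Q)\leq CV^2$ and $\lambda(Q)^{-1}\leq1$.

The drift improves the second bound. Let $\delta\coloneqq V^{-2/3}$, and let $Q\in\cQ_k$ with $3^k\delta\leq\frac14$. Let $h$ be a solution in $Q$ with $\fint_Q\nabla h\cdot\s\nabla h=1$. Then $|(\partial_ih)_Q|^2\leq\delta$ for $i\geq2$. Take $\psi\in C_c^\infty(Q)$ with values in $[0,1]$, equal to $1$ at distance more than $\delta$ from $\partial Q$, and with $|\nabla\psi|\leq C/\delta$. Testing the equation with $\psi$ gives
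\[
\Bigl|\fint_Q\psi\,\partial_1h\Bigr|^2\leq V^{-2}\fint_Q\nabla\psi\cdot\s\nabla\psi\leq C3^k\delta,
\]
while $|\fint_Q(1-\psi)\partial_1h|^2\leq C3^k\delta$ by Cauchy--Schwarz. Consequently, for all $k$ and all $Q\in\cQ_k$,
\[
\lambda(Q)^{-1}\leq C\min\{1,3^k\delta\}\leq C(3^k\delta)^{\gamma/2}.
\]
Thus $\Theta_k\leq CV^{2-\gamma/3}3^{\gamma k/2}$, and $\Theta\leq CV^{2-\gamma/3}$ for every $b$. It remains to take $V$ to be a small multiple of $t^{3/(6-\gamma)}$.
\end{proof}

\small
\begin{thebibliography}{AADKM}

\bibitem[AADKM]{AADKM} S.~Armstrong, B.~Avelin, C.~De Filippis, T.~Kuusi and G.~Mingione. Coarse-grained ellipticity and De Giorgi--Nash--Moser theory. arXiv:2601.05690, 2026.

\bibitem[AAKT]{AAKT} S.~Armstrong, B.~Avelin, T.~Kuusi and A.~Turpeinen. Coarse ellipticity and De Giorgi--Nash--Moser theory in the optimal range. arXiv:2610.11879, 2026.

\bibitem[ABK]{ABK} S.~Armstrong, A.~Bou-Rabee and T.~Kuusi. Superdiffusion and anomalous regularization in self-similar random incompressible flows. arXiv:2601.22142, 2026.

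\bibitem[AK]{AK} S.~Armstrong and T.~Kuusi. Renormalization group and elliptic homogenization in high contrast. \emph{Invent. Math.}, 2025. arXiv:2405.10732.

\bibitem[AKM]{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat. \emph{Quantitative stochastic homogenization and large-scale regularity}. Springer, 2019.

\bibitem[BS1]{BS} P.~Bella and M.~Sch\"affner. Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. \emph{Comm. Pure Appl. Math.}, 74:453--477, 2021.

\bibitem[BS2]{BS2} P.~Bella and M.~Sch\"affner. Local boundedness for $p$-Laplacian with degenerate coefficients. arXiv:2209.05976, 2022.

\bibitem[BG]{BG} E.~Bombieri and E.~Giusti. Harnack's inequality for elliptic differential equations on minimal surfaces. \emph{Invent. Math.}, 15:24--46, 1972.

\bibitem[DG]{DG} E.~De Giorgi. Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari. \emph{Mem. Accad. Sci. Torino}, 3:25--43, 1957.

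\bibitem[FSS]{FSS} B.~Franchi, R.~Serapioni and F.~Serra Cassano. Irregular solutions of linear degenerate elliptic equations. \emph{Potential Anal.}, 9:201--216, 1998.

\bibitem[HK]{HK} J.~Heinonen and P.~Koskela. Quasiconformal maps in metric spaces with controlled geometry. \emph{Acta Math.}, 181:1--61, 1998.

\bibitem[Ma]{Ma} V.~Maz'ya. \emph{Sobolev spaces with applications to elliptic partial differential equations}. Springer, second edition, 2011.

\bibitem[Mo]{Mo} J.~Moser. On Harnack's theorem for elliptic differential equations. \emph{Comm. Pure Appl. Math.}, 14:577--591, 1961.

\bibitem[Tr]{Tr} N.~S.~Trudinger. On the regularity of generalized solutions of linear, non-uniformly elliptic equations. \emph{Arch. Rational Mech. Anal.}, 42:50--62, 1971.

\end{thebibliography}

\end{document}
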